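\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}

\title{Strong matchings with squares and triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong matching of a planar point set is a family of pairwise disjoint
homothets of a given shape, each containing exactly two of the points. We show
that any $n\ge 6$ points in general position have a strong matching with at
least $(n+2)/3$ axis-parallel squares. The previous bound was $(n-1)/4$. For
squares confined to a quadrant we determine the worst case exactly, for every
prescribed number of points per square. For homothets of a triangle we construct
$n$-point sets in which every strong matching has at most $\lceil (n-1)/5\rceil$
members. The previous bound was $\lceil (n-1)/3\rceil$.
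\end{abstract}

\section{Introduction}

\'Abrego, Arkin, Fern\'andez-Merchant, Hurtado, Kano, Mitchell and
Urrutia~\cite{A05,A09} introduced the following packing problem. Fix a convex
body $K$ in the plane, and let $P$ be a set of $n$ points. A \emph{strong
matching} of $P$ is a family of pairwise disjoint closed positive homothets of
$K$, each containing exactly two points of $P$. Its \emph{size} is the number of
homothets. How large a strong matching can be guaranteed? Here $K$ is an
axis-parallel square or a fixed triangle. We assume that $P$ is in \emph{general
position}, meaning that no line parallel to a side of $K$ contains two of its
points.

For squares, \'Abrego et al.\ proved that size $\lceil n/5\rceil$ is always
attainable, and that some arbitrarily large sets allow no more than $5n/11$.
Biniaz, Maheshwari and Smid~\cite{BMS} raised the guarantee to
$\lceil (n-1)/4\rceil$ for squares, obtained $\lceil (n-1)/9\rceil$ for
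triangles, and posed the problem of improving any of their lower bounds. For
triangles, the best upper bound we know of is $\lceil (n-1)/3\rceil$. It is due
to Babu et al.~\cite{Babu} and makes no use of disjointness.

\paragraph{Outline.}
We answer the question of Biniaz et al.\ for squares, and we lower the upper
bound for triangles.

Section~\ref{sec:alg} describes a sweep that packs squares with at least $k$
points each into a quadrant. In Section~\ref{sec:analysis} we show that it finds
at least $\lceil (n-k+1)/(2k-1)\rceil$ squares, and that no algorithm can
guarantee more (Theorem~\ref{thm:quadrant}). The case $k=2$ gives a strong
matching of size at least $\lceil (n+2)/3\rceil$ in the plane
(Theorem~\ref{thm:plane}).

In Section~\ref{sec:triangles} we construct point sets whose strong matchings
with triangles have size at most $\lceil (n-1)/5\rceil$
(Theorem~\ref{thm:five}). This construction relies on the standard convention
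that touching triangles are not disjoint. A second construction gives
$\lceil (n-1)/4\rceil$ even when touching is allowed, and it is stable under
perturbation (Theorem~\ref{thm:four}).

Only the problem in a quadrant is solved completely. We do not determine the
optimal constant in the whole plane for either shape.

\paragraph{Related work.}
If the homothets may overlap, the problem becomes one about ordinary matchings
in a Delaunay graph. The guaranteed size is then $\lfloor n/2\rfloor$ for
disks~\cite{Dil} and for squares~\cite{A09}, and exactly $\lceil (n-1)/3\rceil$
for triangles~\cite{Babu}. If both a triangle and its reflection through a point
may be used, a strong matching of size $\lceil (n-1)/4\rceil$ always
exists~\cite{BMS}, while Biedl et al.~\cite{Biedl} found sets that allow only
$2n/5$. Bereg, Mutsanas and Wolff~\cite{BMW} proved that it is NP-hard to decide
whether a strong square matching can cover all the points. Sol\'e Pi~\cite{SP}
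studied packings of homothets with more than two points each.

Our sweep is a discrete version of the staircase procedure of Segal-Halevi,
Nitzan, Hassidim and Aumann~\cite{SNHA} for dividing a quarter-plane fairly into
square plots. The rule for selecting a corner and the control of the discarded
rectangles come from that work. What we add is the exact count for point sets,
the construction showing that this count is tight, and the application to strong
matchings. Sweeping a staircase region in the order of coordinate sums, so that
the areas next to each new piece are controlled by the sweep, was used earlier
by Dumitrescu and T\'oth~\cite{DT}. In Section~\ref{sec:triangles} we arrange
clusters in a chain and assign each triangle to one cluster, as Biedl et
al.~\cite{Biedl} did for two orientations.

\section{Constructing a square packing}\label{sec:alg}

Throughout Sections~\ref{sec:alg} and~\ref{sec:analysis}, squares are
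axis-parallel, $k\ge2$ is an integer, and no two points of $P$ share an $x$- or
a $y$-coordinate. For $c=(a,b)$, let $Q(c)=(a,\infty)\times(b,\infty)$ be the
open quadrant with apex $c$. We assume for now that $P\subset Q(0,0)$.

\paragraph{Corners and levels.}
The algorithm maintains a finite set $C$ of \emph{corners}. When the corners are
listed from left to right, their $x$-coordinates strictly increase and their
$y$-coordinates strictly decrease. The \emph{free region} is
\[
F=\bigcup_{c\in C}Q(c).
\]
For a corner $c=(a,b)$, let $\ell(c)$ be the least $\ell$ such that
$(a,a+\ell]\times(b,b+\ell]$ contains at least $k$ points of $P$. Put
$\ell(c)=\infty$ if $Q(c)$ contains fewer than $k$ points. The \emph{level} of
$c$ is $a+b+\ell(c)$. It records the position of the diagonal of slope $-1$ of
this half-open square.

\paragraph{The cell of a corner.}
Two points may enter a growing square at the same moment. The next lemma deals
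with such ties, and it also makes room for a closed square.

\begin{lemma}\label{lem:cell}
Let $c=(a,b)$ be a corner with $\ell=\ell(c)<\infty$. There are $X\le a+\ell$
and $Y\le b+\ell$ such that $R=(a,X]\times(b,Y]$ contains exactly $k$ points of
$P$, and these points lie in a closed square contained in $R$.
\end{lemma}

\begin{proof}
Set $X=a+\ell$ and, tentatively, $Y=b+\ell$. By the minimality of $\ell$, the
interior of $R$ contains at most $k-1$ points. The top side and the right side
contain at most one point each. So $R$ contains $k$ or $k+1$ points. In the
second case exactly one of them is on the top side, and we set it aside.

The $k$ remaining points have a bounding box whose longer side has length
$\sigma<\ell$, since $R$ omits its left and bottom sides. If a point was set
aside, decrease $Y$ slightly, keeping the other $k$ points in $R$ and keeping
$Y-b>\sigma$. Both sides of $R$ are now longer than $\sigma$. Hence the bounding
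box extends to a closed square of side $\sigma$ inside $R$.
\end{proof}

We call $R$ the \emph{cell} of $c$. A corner $(a',b')\in C$ is \emph{covered} by
this cell if $a'<X$ and $b'<Y$. In particular, $c$ is covered.

\begin{quote}
{\sc CornerSweep.} Start with $C=\{(0,0)\}$. While some corner has finite level,
do the following.
\begin{enumerate}
\item Choose a corner $c=(a,b)$ of minimum level, and let $(a,X]\times(b,Y]$ be
its cell. Output the closed square given by Lemma~\ref{lem:cell}.
\item Let $a^*$ be the least $x$-coordinate and $b^*$ the least $y$-coordinate
of a covered corner. Replace all covered corners by $(X,b^*)$ and $(a^*,Y)$.
\item Delete every corner whose quadrant lies in that of another corner.
\end{enumerate}
\end{quote}

\begin{lemma}\label{lem:free}
An iteration replaces $F$ by $F\setminus D$, where
$D=(-\infty,X]\times(-\infty,Y]$. The algorithm terminates, and its squares are
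pairwise disjoint and lie in $Q(0,0)$.
\end{lemma}

\begin{proof}
The quadrant of a corner that is not covered misses $D$. For a covered corner we
have
\[
Q(a',b')\setminus D=Q(X,b')\cup Q(a',Y).
\]
The union of these sets over all covered corners is $Q(X,b^*)\cup Q(a^*,Y)$.
Step~3 leaves the free region unchanged and restores the strict ordering of the
corners.

The square that is output lies in $F\cap D$, so it misses all later squares.
Each iteration removes at least $k$ points from $F$, so there are at most $n/k$
iterations.
\end{proof}

\section{Analysis of {\sc CornerSweep}}\label{sec:analysis}

An iteration may discard many points besides the $k$ that it packs. In
Section~\ref{ssec:count} we charge these points to the corners that disappear.
Section~\ref{ssec:tight} shows that the resulting bound is tight in a quadrant,
and Section~\ref{ssec:plane} applies it to strong matchings.

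\subsection{Counting the discarded points}\label{ssec:count}

\begin{lemma}\label{lem:shadow}
If the chosen cell covers $j$ corners other than its own, then $F\cap D$
contains at most $k+j(k-1)$ points of $P$.
\end{lemma}

\begin{proof}
Let $c=(a,b)$ be the chosen corner and $R$ its cell. The set $F\cap D$ is the
union of the sets $Q(c')\cap D$ over the covered corners $c'$, and
$Q(c)\cap D=R$ contains exactly $k$ points. It suffices to show that
\[
Z=(Q(c')\cap D)\setminus R
\]
contains at most $k-1$ points for every covered corner $c'=(a',b')\ne c$. This
is clear if $\ell(c')=\infty$, so let $\ell(c')$ be finite.

If $a'>a$ and $b'<b$, then $Z=(a',X]\times(b',b]$. Otherwise $a'<a$ and $b'>b$,
and $Z=(a',a]\times(b',Y]$. In both cases $Z$ is a rectangle with lower left
vertex $c'$ and with positive width and height. Since $X\le a+\ell(c)$ and
$Y\le b+\ell(c)$, the sum of its width and height is at most
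\[
a+b+\ell(c)-a'-b'\le \ell(c'),
\]
where the inequality holds because $c$ has minimum level. Thus each side of $Z$
is strictly shorter than $\ell(c')$. By the definition of $\ell(c')$, the
rectangle $Z$ contains fewer than $k$ points.
\end{proof}

\begin{lemma}\label{lem:lower}
{\sc CornerSweep} outputs at least $(n-k+1)/(2k-1)$ squares.
\end{lemma}

\begin{proof}
Consider the potential
\[
\Phi=|P\cap F|-(k-1)|C|.
\]
Initially $\Phi=n-k+1$. At termination every corner has at most $k-1$ points in
its quadrant, so $\Phi\le0$.

An iteration that covers $j+1$ corners increases $|C|$ by at most
$2-(j+1)=1-j$. By Lemmas~\ref{lem:free} and~\ref{lem:shadow}, it decreases
$\Phi$ by at most
\[
k+j(k-1)+(k-1)(1-j)=2k-1 .
\]
Each iteration outputs one square, and the lemma follows.
\end{proof}

\subsection{A tight example}\label{ssec:tight}

\begin{lemma}\label{lem:upper}
For every $m\ge0$ there is a set of $(2k-1)m+k-1$ points in $Q(0,0)$, in general
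position, such that any family of pairwise disjoint closed squares in $Q(0,0)$
with at least $k$ points each has at most $m$ members.
\end{lemma}

\begin{proof}
Layer $0$ consists of $k-1$ points in $(0,1)^2$. For $1\le i\le m$ put
$L_i=10^i$, and let layer $i$ consist of three groups:
\begin{itemize}
\item $A_i$, a single point in $\{L_i\}\times(0,1)$;
\item $B_i$, a set of $k-1$ points in $(0,1)\times(2L_i,3L_i)$;
\item $C_i$, a set of $k-1$ points in $(2L_i,3L_i)\times(0,1)$.
\end{itemize}
The points can be chosen in general position. Let $E_i$ be the union of the
layers $0,\dots,i-1$. Then $E_i\subset(0,\,0.3L_i)^2$.

Let $S=[u,u+s]\times[v,v+s]$, with $u,v>0$, contain at least $k$ of the points.
Let $i$ be the highest layer that $S$ meets, so $i\ge1$. We claim that $S$
contains $z_i=(L_i,L_i/2)$. Each of $A_i,B_i,C_i$ has fewer than $k$ points, so
$S$ meets at least two of the four sets $A_i,B_i,C_i,E_i$.

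Suppose that $S$ meets $A_i$. Then $u\le L_i\le u+s$ and $v<1$. The other three
sets are at $L_\infty$-distance at least $0.7L_i$ from $A_i$, so $s\ge0.7L_i$.
Hence $z_i\in S$.

Otherwise $S$ meets two of $B_i,C_i,E_i$. One of these two is $B_i$ or $E_i$,
which gives $u<0.3L_i$. One of them is $C_i$ or $E_i$, which gives $v<0.3L_i$.
Any two of the three sets are at $L_\infty$-distance at least $1.7L_i$, so
$s\ge1.7L_i$. Again $z_i\in S$.

Every square of the family thus contains one of $z_1,\dots,z_m$, and no two
contain the same one.
\end{proof}

For an arbitrary $n\ge1$, put $m=\lceil (n-k+1)/(2k-1)\rceil$ and take any $n$
points of the set in Lemma~\ref{lem:upper}. Together with Lemmas~\ref{lem:free}
and~\ref{lem:lower}, this proves the following.

\begin{theorem}\label{thm:quadrant}
Let $k\ge2$ and $n\ge1$. For any $n$ points in general position in an open
quadrant, the quadrant contains
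\[
\left\lceil\frac{n-k+1}{2k-1}\right\rceil
\]
pairwise disjoint closed squares with at least $k$ of the points in each. This
bound is the best possible for all $n$ and $k$.
\end{theorem}

\subsection{Strong matchings in the plane}\label{ssec:plane}

Each square output by {\sc CornerSweep} contains exactly $k$ points. For $k=2$,
any $n$ points in a quadrant therefore have a strong matching of size at least
$\lceil (n-1)/3\rceil$ inside that quadrant. In the whole plane we gain one more
square.

\begin{theorem}\label{thm:plane}
Every set of $n\ge6$ points in general position in the plane has a strong
matching with at least $\lceil (n+2)/3\rceil$ axis-parallel squares.
\end{theorem}

\begin{proof}
Draw a vertical line that avoids $P$ and has exactly four points on its left.
Split the left half-plane by a horizontal ray into two open quadrants with two
points each. Split the right half-plane by a horizontal ray into open quadrants
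with $2$ and $n-6$ points. Run {\sc CornerSweep} with $k=2$ in each of the four
quadrants, after a suitable reflection. The quadrants are disjoint, and the
total number of squares is at least
$3+\lceil (n-7)/3\rceil=\lceil (n+2)/3\rceil$.
\end{proof}

\subsection{Running time}

The value $\ell(a,b)$ is the $k$th smallest of the numbers $\max\{x-a,\,y-b\}$
over the points $(x,y)\in P\cap Q(a,b)$. It can be found in $O(n)$ time by
selection, and it does not change while the corner exists. An iteration creates
two corners and scans a sorted list of $O(n)$ corners. Hence {\sc CornerSweep}
runs in $O(n+n^2/k)$ time and $O(n)$ space on a real RAM.

\section{Upper bounds for triangles}\label{sec:triangles}

The problem is affine invariant, so all triangles behave alike. We identify the
plane with $H=\{(x,y,z)\in\RR^3:x+y+z=0\}$. For $t\in\RR^3$ let
\[
T(t)=\{p\in H: p\ge t\},
\]
where vectors are compared coordinatewise. The sets $T(t)$ with
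$t_x+t_y+t_z<0$ are exactly the positive homothets of one triangle. General
position means that no two points agree in any coordinate.

The smallest homothet containing two points $p$ and $q$ is $[pq]=T(p\wedge q)$,
where $p\wedge q$ is the coordinatewise minimum. Call a pair $pq$ of points of
$P$ an \emph{edge} if $[pq]$ contains no third point of $P$. Shrinking the
members of a strong matching turns it into a set of edges $pq$ whose triangles
$[pq]$ are pairwise disjoint. To bound its size by $m$, we partition the edges
into $m$ classes, so that any two triangles from the same class intersect.

\subsection{Chains of blocks}

Let $B\subset H$ be a finite set, and let $a$ be its unique point of largest
$y$-coordinate. Let $w=(h,-2h,h)$, where $h>0$ is such that
\begin{equation}\label{eq:chain}
p_x<a_x+h \quad\text{and}\quad p_z<a_z+h \qquad\text{for all } p\in B.
\end{equation}
Put $B_i=B+iw$ and $a_i=a+iw$. The \emph{chain} $P_m$ consists of the blocks
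$B_1,\dots,B_m$ and the single point $a_0$. In both of our examples it has
$m|B|+1$ points and is in general position.

\begin{lemma}\label{lem:chain}
Every edge of $P_m$ either lies in one block $B_i$ or joins $a_i$ to a point of
$B_{i-1}$, for some $1\le i\le m$.
\end{lemma}

\begin{proof}
Let $pq$ be an edge with $p\in B_{i-1}$ and $q\in B_j$, where $j\ge i$.
By~\eqref{eq:chain}, the $x$- and $z$-coordinates of $a_i$ exceed those of $p$.
The $y$-coordinate of $a_i$ is at least that of $q$. Hence $a_i\in[pq]$, and so
$q=a_i$.
\end{proof}

\emph{Class $i$} consists of the edges inside $B_i$ and the edges from $B_{i-1}$
to $a_i$. By Lemma~\ref{lem:chain}, the classes $1,\dots,m$ contain all edges.

\subsection{Five points per triangle}

The first block consists of a small equilateral triple $a,b,c$ and two more
distant points $d,e$. Any edge of the class that joins the triple to another
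point has a triangle that touches the triangle of the remaining two points of
the triple.

\begin{theorem}\label{thm:five}
For every $n\ge1$ there are $n$ points in general position such that every
strong matching with homothets of a fixed triangle has size at most
$\lceil (n-1)/5\rceil$.
\end{theorem}

\begin{proof}
Take $h=20$ and $B=\{a,b,c,d,e\}$, where
\begin{gather*}
a=(-2,3,-1),\qquad b=(3,-1,-2),\qquad c=(-1,-2,3),\\
d=(13,-7,-6),\qquad e=(-6,-6,12).
\end{gather*}
Condition~\eqref{eq:chain} holds. The five $x$-coordinates are distinct modulo
$20$, and so are the five $z$-coordinates. The five $y$-coordinates are distinct
modulo $40$. Hence $P_m$ consists of $5m+1$ points in general position.

Consider class $i$, and translate by $-iw$ so that its block is $B$. The
triangles $[ad]$, $[cd]$ and $[de]$ contain $b$, and the triangles $[ae]$ and
$[be]$ contain $c$. This leaves five possible edges inside $B$:
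\begin{gather*}
[bc]=T(-1,-2,-2),\qquad [ca]=T(-2,-2,-1),\qquad [ab]=T(-2,-1,-2),\\
[bd]=T(3,-7,-6),\qquad [ce]=T(-6,-6,3).
\end{gather*}
Every other edge of the class is $pa$ for some $p\in B-w$. Such a point
satisfies $p_x\le-7$, $p_y>3$ and $p_z\le-8$, so
\[
[pa]\supseteq T(-7,3,-8).
\]

Two edges with a common endpoint have intersecting triangles. The table lists
all pairs of edges in the class without a common endpoint, together with a point
of $H$ that lies in both triangles.
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
\text{edges}&\text{common point}&\text{edges}&\text{common point}\\ \hline
pa,\ bc&(-1,3,-2)& pa,\ bd&(3,3,-6)\\
bd,\ ca&(3,-2,-1)& pa,\ ce&(-6,3,3)\\
ce,\ ab&(-2,-1,3)& bd,\ ce&(3,-6,3)
\end{array}
\]
A strong matching thus uses at most one edge from each class, and its size is at
most $m$.

For general $n$, put $m=\lceil (n-1)/5\rceil$ and take any $n$ points of $P_m$.
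It remains to check that passing to a subset cannot enlarge the largest strong
matching. Let a homothet contain at least two points of $P_m$. Among the pairs
it contains, choose $pq$ with $[pq]$ minimal under inclusion. Suppose that
$[pq]$ contains a third point $r$ of $P_m$. By general position, $r$ is interior
to $[pq]$. Some side of $[pq]$ does not contain $p$, and $[pr]\subseteq[pq]$
misses that side, a contradiction. So $pq$ is an edge of $P_m$. Hence every
strong matching of a subset shrinks to a strong matching of $P_m$ of the same
size.
\end{proof}

\subsection{A construction without tangencies}

The three intersections in the left half of the table are single points. We now
show that the bound $n/3$ can be beaten without using such contacts. A
\emph{non-overlapping matching} is a set of edges with distinct endpoints whose
triangles have pairwise disjoint interiors. Every strong matching gives one of
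the same size.

\begin{theorem}\label{thm:four}
For every $m\ge1$ there is a set of $n=4m+1$ points in general position in which
every non-overlapping matching has size at most $(n-1)/4$. The same holds for
every sufficiently small perturbation of the set.
\end{theorem}

\begin{proof}
Take $h=10$ and $B=\{a,b,d,e\}$, where
\[
a=(0,0,0),\qquad b=(1,-2,1),\qquad d=(8,-5,-3),\qquad e=(-4,-4,8).
\]
Condition~\eqref{eq:chain} holds. General position follows as before, using the
moduli $10$, $20$ and $10$ for the three coordinates.

The triangles $[ad]$, $[ae]$ and $[de]$ contain $b$. After translation, the
edges of a class are therefore among $ab$, $bd$, $be$ and $pa$ with $p\in B-w$.
The only pairs of these without a common endpoint are $\{pa,bd\}$ and
$\{pa,be\}$. We have
\[
[pa]\supseteq T(-2,0,-2),\qquad [bd]=T(1,-5,-3),\qquad [be]=T(-4,-4,1).
\]
Consequently $[pa]\cap[bd]\supseteq T(1,0,-2)$ and
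$[pa]\cap[be]\supseteq T(-2,0,1)$, and both sets have nonempty interior. So a
non-overlapping matching has at most one edge in each of the $m$ classes.

The set of edges depends only on the three coordinate orders, which a small
perturbation preserves. It also preserves intersections with nonempty interior.
This proves the last assertion.
\end{proof}

The subset argument in the proof of Theorem~\ref{thm:five} extends this bound to
$\lceil (n-1)/4\rceil$ for all $n$. Indeed, a point of $P_m$ that lies in $[pq]$
and differs from $p$ and $q$ is interior to $[pq]$, so shrinking keeps the
endpoints of a non-overlapping matching distinct.

\section{Conclusion}

Let $\mu_K(n)$ be the size of a strong matching that can be guaranteed for $n$
points in general position, and let $\sigma_K=\liminf_{n\to\infty}\mu_K(n)/n$.
Theorems~\ref{thm:plane} and~\ref{thm:five}, combined with the upper bound
of~\cite{A09} and the lower bound of~\cite{BMS}, give
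\[
\frac13\le\sigma_{\text{square}}\le\frac5{11},
\qquad\qquad
\frac19\le\sigma_{\text{triangle}}\le\frac15 .
\]
Both constants remain undetermined.

\paragraph{Comparing the shapes.}
The new bounds decide three comparisons that the earlier ones left open. Squares
guarantee a strictly larger fraction than triangles. For triangles, requiring
disjointness strictly lowers the guaranteed fraction, which is $1/3$ when
overlaps are allowed~\cite{Babu}. Finally, two opposite orientations of a
triangle, which guarantee $1/4$~\cite{BMS}, are strictly better than one.

\paragraph{Beyond one third.}
By Theorem~\ref{thm:quadrant}, no method that works inside an arbitrary
prescribed quadrant can guarantee more than $\lceil (n-1)/3\rceil$ squares. The
example in Lemma~\ref{lem:upper} depends on the two walls, which prevent the
squares from sliding away from the points $z_i$. A better constant in the plane
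would have to use this freedom.

\end{document}
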